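\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=red, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cantor}{\mathbf C}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HH}{\mathbb{H}}

\title{Groups on Fences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arhangel'skii and van Mill list as an open problem whether every nontrivial connected Polish group contains an arc. We show that the answer is negative: for every $n\geq 2$ there is a connected $n$-dimensional abelian Polish group that contains no nondegenerate continuum. The construction also produces totally disconnected Polish groups of every finite dimension. Combined with a method of \v Cin\v c, Darji and Vejnar for lifting maps to fences, it gives, for every $n\geq 2$, a continuum whose full homeomorphism group has dimension exactly $n$. For $n=2$ this continuum lies in $\R^3$.
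\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a locally compact group, positive dimension always comes from one-parameter subgroups. In a general Polish group it can also come from semicontinuity, as it does in the set of endpoints of the Lelek fan. The classical examples of the second kind are one-dimensional and totally disconnected. In this paper, we stack fences on top of one another to obtain examples of every finite dimension. We then make them connected, and we make them act on continua.

\subsection{Groups}

Erd\H os \cite{Erd40} showed that the rational points of Hilbert space form a totally disconnected group of dimension one. Its complete version is homeomorphic to the set of endpoints of the Lelek fan, by a theorem of Kawamura, Oversteegen and Tymchatyn \cite{KOT96}. Products do not lead to higher dimensions, because the countable powers of these spaces are again one-dimensional. Totally disconnected Polish \emph{spaces} of every finite dimension go back to Mazurkiewicz \cite{Maz27}, and Kulesza \cite{Kul90} constructed Polish spaces with $\dim X=\dim X^{\N}=n$. Van Mill \cite{vM87} constructed totally disconnected $n$-dimensional groups, without the requirement of completeness. We know of no earlier totally disconnected Polish group of finite dimension greater than one.

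Completeness is also the difficulty for connected groups. A finite-dimensional locally arcwise connected group is a Lie group \cite{GP57}, whereas there are finite-dimensional locally connected groups that are not locally compact, such as the non-Borel subgroups of Euclidean spaces in \cite{BBV16}. Among Polish groups, Stevens \cite{Ste86} found totally disconnected groups that are generated by each neighborhood of the identity, and Higasikawa \cite{Hig01} studied how disconnectedness behaves under quotients. In their survey of the dimension theory of topological groups, Arhangel'skii and van Mill \cite{AvM18} single out the following open problem.

\begin{quote}
\emph{Does every nontrivial connected Polish group contain an arc?}
\end{quote}

We answer this question in the negative. The groups we start from are easy to describe. Partition $\N$ into infinite sets $J_1,J_2,\dots$ and, for $x\in\ell_1$, let $(Sx)_i=2^i\sum_{k\in J_i}x_k$. Put
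\[
G_n=\{x\in\ell_1:\ x_k\in 2^{-k}\Z \text{ for all } k,\ \text{ and } S^jx\in\ell_1 \text{ for all } j<n\},
\]
with the norm $\sum_{j<n}\|S^jx\|$. We prove that $G_n$ is a totally disconnected Polish group with $\dim G_n=\dim G_n^{\N}=n$ (Theorem~\ref{thm:dimension}). For $n\geq2$ we then find a discrete subgroup $N$ of $G_n$ such that $G_n/N$ is connected. This quotient is \emph{a connected $n$-dimensional Polish group without arcs}, and even without nondegenerate continua (Theorem~\ref{thm:connected}).

These groups can be described in terms of the work of \v Cin\v c, Darji and Vejnar \cite{CDV26}. They write the height function of a fence as a decreasing limit of continuous functions $\varphi_m$. They lift a map $h$ of the base to the fence whenever the ratios $(\varphi_m\circ h)/\varphi_m$ change by summable amounts from one stage to the next (their Condition~$\Gamma$). Thus the heights are only semicontinuous, but their ratios are continuous. We apply this to translations of a group. The translations of $G_n$ that satisfy the summability condition for a suitable fence over $G_n$ form the group $G_{n+1}$, and this group is homeomorphic to the set of endpoints of positive height of that fence (Section~\ref{sec:groups}). The step can therefore be repeated, and each repetition adds at most one to the dimension.

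To show that each repetition does add one, we construct in Section~\ref{sec:fences} test spaces, which are also iterated sets of endpoints. This is a one-coordinate-at-a-time version of the diagonal construction of Mazurkiewicz \cite{Maz27} and Rubin, Schori and Walsh \cite{RSW79}. The general theorem of Section~\ref{sec:general} lifts the coordinates of the test spaces to our groups. Chains of Polish groups in which each group has a neighborhood base that is closed in the preceding topology are familiar from the theory of Polishable subgroups \cite{FS06}. The groups $G_n$ form such a chain.

\subsection{Homeomorphism groups}

For a compact metric space $X$, let $\HH(X)$ be the group of all homeomorphisms of $X$ with the topology of uniform convergence. Its dimension is subject to strong restrictions. Keesling proved that $\HH(X)$ is zero-dimensional if it is locally compact \cite{Kee71a}, and infinite-dimensional if $X$ admits a nontrivial flow \cite{Kee71b}.

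The study of the remaining values began with Brechner \cite{Bre66}. The homeomorphism groups of the Sierpi\'nski carpet and of the Menger continua are one-dimensional. The upper bound is due to Oversteegen and Tymchatyn \cite{OT94}. The lower bound goes back to \cite{Bre66}, and a complete proof was given by Dijkstra \cite{Dij05}. Further one-dimensional examples were found by Aarts and Oversteegen \cite{AO95} and by Brechner and Kawamura \cite{BK01}. To our knowledge, no compact metric space with $1<\dim\HH(X)<\infty$ has been known.

In Section~\ref{sec:homeo} we show that all these values occur. For every $n\geq2$ there is \emph{a continuum $X$ with $\dim\HH(X)=n$}, and for $n=2$ it can be chosen in $\R^3$ (Theorem~\ref{thm:homeo}). Arhangel'skii and van Mill \cite{AvM18} ask for a \emph{homogeneous} compact metric space with a two-dimensional homeomorphism group. Our continua are not homogeneous, and we do not settle that form of the question.

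\section{Fences}\label{sec:fences}

\subsection{Definition of fences and dimension of endpoints}

All spaces are separable and metrizable. We write $\N=\{1,2,\dots\}$, $I=[0,1]$ and $\cantor=\{0,1\}^{\N}$. A space is \emph{totally disconnected} if its clopen sets separate points. A \emph{partition} between disjoint closed sets $A$ and $B$ is a closed set whose complement is the union of two disjoint open sets containing $A$ and $B$, respectively.

We use freely that dimension is a local invariant, that it is monotone under taking subspaces, and that $\dim(X\times Y)\leq\dim X+\dim Y$ for nonempty spaces. We also use the following facts \cite[Theorem 1.7.9, Lemma 1.2.9 and Theorem 1.8.1]{Eng95}.
\begin{enumerate}[label=(D\arabic*)]
\item If $\dim W<n$, then any $n$ pairs of disjoint closed subsets of $W$ admit partitions with empty intersection.
\item Let $t:P\to I$ be continuous and $Z\subseteq P$. If $L$ is a partition in $Z$ between $Z\cap\{t\leq1/3\}$ and $Z\cap\{t\geq2/3\}$, then there is a partition $L'$ in $P$ between $\{t=0\}$ and $\{t=1\}$ with $L'\cap Z\subseteq L$.
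\item Partitions between the $n$ pairs of opposite faces of $I^n$ have a common point.
\end{enumerate}

We take the definition of a fence from \cite{CDV26}, but allow an arbitrary base.

\begin{definition}
Let $B$ be a space and let $\varphi:B\to I$ be upper semicontinuous. The \emph{fence over $B$ with height $\varphi$} is $\{(b,t)\in B\times I: t\leq\varphi(b)\}$. Its \emph{endpoints} are the points $(b,\varphi(b))$.
\end{definition}

The next two statements are well known for zero-dimensional bases, where they belong to the theory of almost zero-dimensional spaces \cite{OT94,AD05}.

\begin{proposition}\label{prop:endpoints}
Let $u_i:B\to[0,\infty)$, $i\in\N$, be lower semicontinuous. Then the graph of $(u_i)_i:B\to\R^{\N}$ is homeomorphic to the set of endpoints of a fence over $B$. In particular, its dimension is at most $\dim B+1$.
\end{proposition}

\begin{proof}
Replacing $u_i$ by $u_i/(1+u_i)$, we may assume that $u_i\leq1$. Let $u=\sum_i2^{-i}u_i$. The natural map from the graph of $(u_i)_i$ to the graph of $1-u$ is a continuous bijection. Suppose that $b_m\to b$ and $u(b_m)\to u(b)$. Since $u-2^{-i}u_i$ is lower semicontinuous, we get $\limsup_m u_i(b_m)\leq u_i(b)$. Hence $u_i(b_m)\to u_i(b)$ for every $i$, and the inverse is continuous.
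\end{proof}

\begin{corollary}\label{cor:upper}
Let $X$ be a compact metric space and let $D\subseteq X$ be a dense set that is invariant under $\HH(X)$. Then $\dim\HH(X)\leq\dim D^{\N}+1$. If $D$ is totally disconnected, then so is $\HH(X)$.
\end{corollary}

\begin{proof}
Let $\rho$ denote both the metric of $X$ and the supremum metric of $\HH(X)$. Choose dense sequences $(d_k)$ in $D$ and $(h_i)$ in $\HH(X)$. The map $e:\HH(X)\to D^{\N}$, $e(h)=(h(d_k))_k$, is continuous and injective, which proves the last assertion. The functions $u_i(b)=\sup_k\rho(b_k,h_i(d_k))$ are lower semicontinuous on $D^{\N}$, and $u_i(e(h))=\rho(h,h_i)$. The functions $\rho(\cdot,h_i)$ generate the topology of $\HH(X)$. Thus $h\mapsto(e(h),(\rho(h,h_i))_i)$ embeds $\HH(X)$ into the graph of $(u_i)_i$, and Proposition~\ref{prop:endpoints} applies.
\end{proof}

\subsection{Iterated construction of fences}

We first introduce classes of functions that record how many limits have been taken.

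\begin{definition}
For a space $Z$, let $\cA_0(Z)$ be the set of continuous functions $Z\to\R$ with finite range. Let $\cA_{n+1}(Z)$ be the set of all sums $\sum_{l=1}^\infty u_l$, where $u_l\in\cA_n(Z)$ and the function $\sum_l|u_l|$ is bounded and continuous.
\end{definition}

We will use the following form of dominated convergence.
\begin{enumerate}
\item[($*$)] If $v_l,w_l$ are continuous, $|v_l|\leq w_l$, and $\sum_l w_l$ is bounded and continuous, then $\sum_lv_l$ and $\sum_l|v_l|$ are bounded and continuous.
\end{enumerate}
Indeed, the tails of $\sum_lw_l$ are continuous, so a tail that is small at a point is small near that point. In particular, all members of $\cA_n(Z)$ are bounded and continuous. It is clear that $\cA_n(Z)\subseteq\cA_{n+1}(Z)$, and that composition with a continuous map $Z'\to Z$ takes $\cA_n(Z)$ into $\cA_n(Z')$.

\begin{lemma}\label{lem:lipschitz}
If $f_1,\dots,f_m\in\cA_n(Z)$ and $\lambda:\R^m\to\R$ is Lipschitz, then $\lambda(f_1,\dots,f_m)\in\cA_n(Z)$. The same holds if $\lambda$ is a polynomial.
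\end{lemma}

\begin{proof}
The case $n=0$ is clear. Assume the first assertion for $n$, and let $f_r=\sum_lu_{r,l}\in\cA_{n+1}(Z)$ be as in the definition. Let $F_l:Z\to\R^m$ be the vector of $l$-th partial sums, with $F_0=0$. Then
\[
\lambda(f_1,\dots,f_m)=\lambda(0)+\sum_{l\geq1}\bigl(\lambda(F_l)-\lambda(F_{l-1})\bigr).
\]
Each term belongs to $\cA_n(Z)$, and the $l$-th term is dominated by a fixed multiple of $\sum_r|u_{r,l}|$. Now apply ($*$). For the second assertion, note that a polynomial agrees with a Lipschitz function on any bounded set.
\end{proof}

The following spaces are the source of all our lower bounds.

\begin{theorem}\label{thm:test}
For every $n\geq1$ there are a space $Z_n$ and a continuous map $t=(t_1,\dots,t_n):Z_n\to I^n$ with the following properties.
\begin{enumerate}
\item $t_j\in\cA_j(Z_n)$ for all $j\leq n$, and $t_n$ is the pointwise limit of a decreasing sequence in $\cA_{n-1}(Z_n)$.
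\item If $L_j$ is a partition in $Z_n$ between $\{t_j\leq1/3\}$ and $\{t_j\geq2/3\}$ for each $j\leq n$, then $L_1\cap\dots\cap L_n\neq\emptyset$.
\item If $t=F\circ\sigma$ for continuous maps $\sigma:Z_n\to W$ and $F:W\to\R^n$, then $\dim W\geq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_n=\cantor^n\times I^n$. We construct inductively sets $Z_n\subseteq P_n$ such that the projection $t$ to $I^n$ satisfies (1), and
\begin{equation}\tag{$\dagger$}\label{eq:hit}
Z_n \text{ meets every closed set } K\subseteq P_n \text{ that projects onto } \cantor^n.
\end{equation}
We start with the one-point space $Z_0=P_0$.

Suppose that $Z_{n-1}$ is given, and identify $P_n$ with $P_{n-1}\times\cantor\times I$. Let $(U_i)_{i\in\N}$ be a base of $P_n$. For $c\in\cantor$ put $K_c=P_n\setminus\bigcup\{U_i:c(i)=1\}$. Every closed subset of $P_n$ is of this form, and the set $\{(q,c,s):(q,c,s)\in K_c\}$ is compact. Therefore
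\[
\varphi(q,c)=\max\bigl(\{0\}\cup\{s\in I:(q,c,s)\in K_c\}\bigr)
\]
is upper semicontinuous on $P_{n-1}\times\cantor$. Let
\[
Z_n=\{(q,c,\varphi(q,c)):q\in Z_{n-1},\ c\in\cantor\}
\]
be the set of endpoints of the fence over $Z_{n-1}\times\cantor$ with height $\varphi$.

To verify \eqref{eq:hit}, let $K=K_c$ project onto $\cantor^n$. The set of all $q\in P_{n-1}$ such that $(q,c,s)\in K$ for some $s$ is closed and projects onto $\cantor^{n-1}$. Hence it contains a point $q\in Z_{n-1}$, and then $(q,c,\varphi(q,c))\in K\cap Z_n$.

To verify (1), write $\varphi$ as a decreasing limit of continuous functions $\varphi_k$ on $P_{n-1}\times\cantor$. By the Stone--Weierstrass theorem there is a function $\psi_k$ within $2^{-k-2}$ of $\varphi_k+2^{-k}$ that is a polynomial in $t_1,\dots,t_{n-1}$ and in finitely many binary digits of the Cantor coordinates. The functions $\psi_k$ decrease to $\varphi$. Regard them as functions on $Z_n$. By induction $t_j\in\cA_j(Z_n)$ for $j<n$, so $\psi_k\in\cA_{n-1}(Z_n)$ by Lemma~\ref{lem:lipschitz}. On $Z_n$ we have
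\[
t_n=\psi_1+\sum_k(\psi_{k+1}-\psi_k),\qquad \sum_k|\psi_{k+1}-\psi_k|=\psi_1-t_n .
\]
The last function is bounded and continuous on $Z_n$, so $t_n\in\cA_n(Z_n)$. This completes the construction.

For (2), use (D2) to find partitions $L_j'$ in $P_n$ between $\{t_j=0\}$ and $\{t_j=1\}$ with $L'_j\cap Z_n\subseteq L_j$. By (D3), the closed set $\bigcap_jL_j'$ projects onto $\cantor^n$. By \eqref{eq:hit}, it meets $Z_n$.

For (3), suppose that $\dim W<n$. By (D1) there are partitions between $\{F_j\leq1/3\}$ and $\{F_j\geq2/3\}$, $j\leq n$, with empty intersection. Their preimages under $\sigma$ contradict (2).
\end{proof}

\section{Groups on fences}\label{sec:groups}

In this section we define the groups $G_n$ and identify each of them with a set of endpoints of a fence over the preceding one.

We write $\|x\|=\sum_k|x_k|\in[0,\infty]$ for $x\in\R^{\N}$, and $e_k$ for the unit vectors. Recall the Kadec property of $\ell_1$: if $x^m\to x$ coordinatewise and $\|x^m\|\to\|x\|<\infty$, then $\|x^m-x\|\to0$. Fix a decomposition of $\N$ into disjoint infinite sets $J_1,J_2,\dots$, and define
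\[
S:\ell_1\to\R^{\N},\qquad (Sx)_i=2^i\sum_{k\in J_i}x_k .
\]
Each coordinate of $S$ is a bounded linear functional.

\begin{definition}
Let $G_0=\prod_{k\in\N}2^{-k}\Z$ with the product topology. For $n\geq0$ let
\[
G_{n+1}=\{x\in G_n:S^nx\in\ell_1\},
\]
with the topology given by the norm $\|x\|_{n+1}=\|x\|+\|Sx\|+\dots+\|S^nx\|$.
\end{definition}

For every $n\geq 0$, the map $S^n:G_n\to\R^{\N}$ is a well-defined homomorphism, and its coordinates are continuous on $G_n$.

\begin{proposition}\label{prop:groups}
Let $n\geq1$.
\begin{enumerate}
\item $G_n$ is a totally disconnected Polish group. It is isometrically isomorphic to a closed subgroup of $\ell_1$.
\item The map $x\mapsto(x,\|S^{n-1}x\|)$ is a topological embedding of $G_n$ into $G_{n-1}\times\R$.
\item $\dim G_n^{\N}\leq n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $x\mapsto(x,Sx,\dots,S^{n-1}x)$ is an isometry onto the set of all $(x^0,\dots,x^{n-1})\in(\ell_1)^n\cong\ell_1$ such that $x^0\in G_0$ and $x^j=Sx^{j-1}$ for $0<j<n$. These conditions are closed, as can be seen one coordinate at a time. Moreover, $G_n$ injects continuously into the zero-dimensional group $G_0$. This proves (1).

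Part (2) is the Kadec property. The function $\|S^{n-1}x\|$ is lower semicontinuous on $G_{n-1}$. So (2) shows that $G_n^{\N}$ is homeomorphic to the graph of countably many finite lower semicontinuous functions on a subspace of $G_{n-1}^{\N}$. Since $\dim G_0^{\N}=0$, part (3) follows from Proposition~\ref{prop:endpoints} by induction.
\end{proof}

The next lemma is the logarithmic form, for translations, of the lifting mechanism of \cite[Section 5]{CDV26}.

\begin{lemma}\label{lem:gamma}
For $u\in\ell_1$ and $x\in\R^{\N}$ let
\[
c(u,x)=\sum_k\bigl(|x_k+u_k|-|x_k|\bigr).
\]
Then $|c(u,x)|\leq\|u\|$, and $c$ is jointly continuous for the norm topology in $u$ and the product topology in $x$. If $x\in\ell_1$, then $c(u,x)=\|x+u\|-\|x\|$.
\end{lemma}

\begin{proof}
The $k$-th term is bounded in absolute value by $|u_k|$. Hence the series converges uniformly in $x$, and $c(u,\cdot)$ is continuous. Also $|c(u,x)-c(u',x)|\leq\|u-u'\|$. The last assertion is clear.
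\end{proof}

\begin{remark}
Consider the fence over $G_n$ with height $\varphi(x)=\exp(-\|S^nx\|)$. By Proposition~\ref{prop:groups}(2), its endpoints of positive height form a copy of $G_{n+1}$. Let $\varphi_m(x)=\exp(-\sum_{k\leq m}|(S^nx)_k|)$ and $g\in G_n$. The largest change of $\log(\varphi_m(x+g)/\varphi_m(x))$ between the stages $m-1$ and $m$ is $|(S^ng)_m|$. These changes are summable exactly when $g\in G_{n+1}$. In that case translation by $g$ lifts to the homeomorphism $(x,t)\mapsto(x+g,\,t\exp(-c(S^ng,S^nx)))$ of the fence.
\end{remark}

\section{General theorem}\label{sec:general}

In this section we show that every function in $\cA_n(Z)$ factors through $G_n$, by means of any prescribed coordinate of $S^n$. The factorization is small when that coordinate is far out.

\begin{theorem}\label{thm:lifting}
Let $n\geq1$, let $Z$ be a space and let $f\in\cA_n(Z)$. There is a constant $M$ such that for every $i\in\N$ there is a continuous map $\sigma:Z\to G_n$ with
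\[
S^n\sigma(z)=f(z)e_i\quad\text{and}\quad\|\sigma(z)\|_n\leq2^{-i}M\qquad\text{for all }z\in Z.
\]
\end{theorem}

\begin{proof}
We use induction on $n$. Write $f=\sum_lu_l$, where $u_l\in\cA_{n-1}(Z)$ and $\sum_l|u_l|$ is bounded and continuous. Let $M=2+\sup_Z\sum_l|u_l|$, and fix $i$.

Suppose first that $n=1$. Let $r_0=0$, and let $r_l$ be the sum $u_1+\dots+u_l$ rounded down to a multiple of $2^{-l}$. The functions $v_l=r_l-r_{l-1}$ are locally constant and take values in $2^{-l}\Z$. They satisfy
\[
\sum_lv_l=f,\qquad |v_l|\leq|u_l|+2^{1-l}.
\]
Choose distinct indices $k_l\in J_i$ with $k_l\geq i+l$, and put
\[
\sigma(z)=\sum_l2^{-i}v_l(z)e_{k_l}.
\]
This is a continuous map into $G_0$. The function $\|\sigma\|=2^{-i}\sum_l|v_l|$ is at most $2^{-i}M$, and it is continuous by ($*$). By Proposition~\ref{prop:groups}(2), $\sigma$ is continuous into $G_1$. Clearly $S\sigma=fe_i$.

Now let $n\geq2$. Apply the inductive hypothesis to each function $2^{-i}u_l\in\cA_{n-1}(Z)$. Since $J_i$ is infinite, we can choose distinct indices $k_l\in J_i$ and continuous maps $\sigma_l:Z\to G_{n-1}$ with
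\[
S^{n-1}\sigma_l=2^{-i}u_le_{k_l},\qquad\|\sigma_l\|_{n-1}\leq2^{-i-l}.
\]
The series $\sigma=\sum_l\sigma_l$ converges uniformly in the complete group $G_{n-1}$. Its sum is continuous and $\|\sigma\|_{n-1}\leq2^{-i}$. As the coordinates of $S^{n-1}$ are continuous homomorphisms on $G_{n-1}$, we have
\[
S^{n-1}\sigma=\sum_l2^{-i}u_le_{k_l}.
\]
Thus $\|S^{n-1}\sigma\|=2^{-i}\sum_l|u_l|$ is finite and continuous. By Proposition~\ref{prop:groups}(2), $\sigma$ is a continuous map into $G_n$. Finally, $\|\sigma\|_n\leq2^{-i}M$ and $S^n\sigma=fe_i$.
\end{proof}

\begin{theorem}\label{thm:dimension}
For every $n\geq1$, the totally disconnected Polish group $G_n$ satisfies
\[
\dim G_n=\dim G_n^{\N}=n.
\]
In particular, $\ell_1$ has totally disconnected closed subgroups of every finite dimension.
\end{theorem}

\begin{proof}
Let $Z_n$ and $t$ be as in Theorem~\ref{thm:test}. Theorem~\ref{thm:lifting} gives continuous maps $\sigma_j:Z_n\to G_n$ with $S^n\sigma_j=t_je_j$ for $j\leq n$. Put $\sigma=\sigma_1+\dots+\sigma_n$, and let $F:G_n\to\R^n$ consist of the first $n$ coordinates of $S^n$. Then $t=F\circ\sigma$, so $\dim G_n\geq n$ by Theorem~\ref{thm:test}(3). The remaining assertions follow from Proposition~\ref{prop:groups}.
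\end{proof}

\section{Applications to connected Polish groups}\label{sec:connected}

In this section we solve the problem on arcs stated in the introduction. No clopen set separates the two ends $\{t_1\leq1/3\}$ and $\{t_1\geq2/3\}$ of the space $Z_1$. For $n\geq2$, Theorem~\ref{thm:lifting} maps $Z_1$ into $G_n$ so that both ends become very small while staying far apart. Such images can take over the role of arcs, and we use them to join $0$ to a dense set of points in a quotient of $G_n$.

\begin{theorem}\label{thm:connected}
For every $n\geq2$ there is a discrete subgroup $N$ of $G_n$ such that $G_n/N$ is a connected abelian Polish group of dimension $n$ that contains no nondegenerate continuum. In particular, $G_n/N$ contains no arc.
\end{theorem}

\begin{proof}
Let $\lambda:\R\to I$ be a Lipschitz function equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Put $f=\lambda\circ t_1:Z_1\to I$. By Lemma~\ref{lem:lipschitz}, $f\in\cA_1(Z_1)\subseteq\cA_{n-1}(Z_1)$. Theorem~\ref{thm:test}(2) says that the empty set is not a partition between the two ends of $Z_1$. Hence
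\begin{equation}\label{eq:ends}
\text{every clopen subset of $Z_1$ that contains $f^{-1}(0)$ meets $f^{-1}(1)$.}
\end{equation}
In particular, we can fix a point $z^*$ with $f(z^*)=1$.

By Theorem~\ref{thm:lifting} there are a constant $M$ and continuous maps $\sigma_i:Z_1\to G_{n-1}$ such that $S^{n-1}\sigma_i=fe_i$ and $\|\sigma_i\|_{n-1}\leq2^{-i}M$. Since $\|x\|_n=\|x\|_{n-1}+\|S^{n-1}x\|$, each $\sigma_i$ is a continuous map into $G_n$, and
\begin{equation}\label{eq:small}
\begin{aligned}
\|\sigma_i(z)\|_n&\leq2^{-i}M &&\text{if } f(z)=0,\\
\|\sigma_i(z)-\sigma_i(z^*)\|_n&\leq2^{1-i}M &&\text{if } f(z)=1.
\end{aligned}
\end{equation}

\smallskip\noindent
{\bf Step 1. The subgroup $N$.}
Let $(v_m)_{m\in\N}$ list the elements of a countable dense subset of $G_n$, each of them infinitely often. If $V\subseteq\ell_1$ is a finite-dimensional subspace, then $\operatorname{dist}(e_i,V)\geq1/2$ for all large $i$. Indeed, the coordinate functionals tend to $0$ uniformly on the compact set $\{v\in V:\|v\|\leq3/2\}$. So we can choose $i_1<i_2<\cdots$ such that $\operatorname{dist}(e_{i_m},V_m)\geq1/2$, where
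\[
V_m=\operatorname{span}\bigl(\{S^{n-1}v_l:l\leq m\}\cup\{e_{i_l}:l<m\}\bigr).
\]
Let $N$ be the subgroup generated by the elements
\[
w_m=\sigma_{i_m}(z^*)-v_m,\qquad m\in\N.
\]
A nonzero element of $N$ has the form $w=\sum_{l\leq m}b_lw_l$ with integers $b_l$ and $b_m\neq0$. Then $S^{n-1}w\in b_me_{i_m}+V_m$, and so $\|w\|_n\geq1/2$. Thus $N$ is discrete and closed, and $G_n/N$ is a Polish group.

\smallskip\noindent
{\bf Step 2. Local structure.}
The quotient map $G_n\to G_n/N$ is open, and it is injective on every open ball of radius $1/4$. It is therefore a local homeomorphism. By Theorem~\ref{thm:dimension}, $\dim(G_n/N)=n$, and every point of $G_n/N$ has a totally disconnected neighborhood. By the boundary bumping theorem, every point of a nondegenerate continuum lies in arbitrarily small nondegenerate subcontinua. Hence $G_n/N$ contains no nondegenerate continuum.

\smallskip\noindent
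{\bf Step 3. Connectedness.}
Let $O\subseteq G_n$ be the preimage of a nonempty clopen subset of $G_n/N$. Then $O$ is clopen and $O+N=O$. Fix $x\in O$ and a term $v$ of the sequence $(v_m)$.

Take a large $m$ with $v_m=v$. The set $\{z\in Z_1:x+\sigma_{i_m}(z)\in O\}$ is clopen. It contains $f^{-1}(0)$, by \eqref{eq:small} and because $O$ is a neighborhood of $x$. By \eqref{eq:ends}, it contains a point $z$ with $f(z)=1$. Consequently $O$ contains the point
\[
x+\sigma_{i_m}(z)-w_m=x+v+\bigl(\sigma_{i_m}(z)-\sigma_{i_m}(z^*)\bigr).
\]
By \eqref{eq:small}, this point is within $2^{1-i_m}M$ of $x+v$. Since $m$ can be arbitrarily large and $O$ is closed, we get $x+v\in O$. The points $x+v$ are dense, so $O=G_n$. Hence $G_n/N$ is connected.
\end{proof}

\begin{remark}
These groups are not locally compact, since a nondegenerate connected locally compact space contains a nondegenerate continuum. Their product over all $n\geq 2$ is a connected infinite-dimensional Polish group without nondegenerate continua.
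\end{remark}

\section{Applications to homeomorphism groups}\label{sec:homeo}

In this section we fix $n\geq1$ and construct a continuum whose homeomorphism group has dimension $n+1$. We first build a locally compact space $Y$ on which $G_n$ acts, with a dense set of endpoints homeomorphic to $G_n$. We then let a sequence of copies of $Y$ converge to a half-plane.

\subsection{A tower of fences}

For $y\in\R^{\N}$ let $|y|_*=\sum_i2^{-i}|y_i|$, and for $y\in\R$ let $|y|_*=|y|$. Let $\pi:\ell_1\to\R$ be given by $\pi(x)=\sum_kx_k$. Put
\[
E_j=\ell_1,\quad S_j=S\quad\text{for }1\leq j<n,\qquad\qquad E_n=\R,\quad S_n=\pi.
\]
In both cases $|S_jx|_*\leq\|x\|$ for $x\in\ell_1$. Thus
\[
\nu_j(x,y)=\|x\|+|y-S_jx|_*,\qquad x\in\ell_1,\ y\in E_j,
\]
is a finite convex function, which is norm-continuous in $x$.

\begin{definition}
Let $Y$ be the set of all tuples $y=(x^0,\dots,x^n;a_1,\dots,a_n)$ such that $x^0\in G_1$ and
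\[
x^j\in E_j,\qquad a_j\in\R,\qquad a_j\geq\nu_j(x^{j-1},x^j)\qquad\text{for }1\leq j\leq n.
\]
We give $Y$ the topology of coordinatewise convergence, and put $\alpha(y)=a_1+\dots+a_n$. For $g\in G_n$ let $g^0=g$ and $g^j=S_jg^{j-1}$. The points
\[
\iota(g)=(g^0,\dots,g^n;\|g^0\|,\dots,\|g^{n-1}\|),\qquad g\in G_n,
\]
are called the \emph{endpoints} of $Y$.
\end{definition}

In the coordinate $e^{-a_j}$, the $j$-th inequality describes a fence with height $e^{-\nu_j}$ whose base has been removed.

\begin{lemma}\label{lem:tower}
The space $Y$ has the following properties.
\begin{enumerate}
\item The sets $\{\alpha\leq R\}$ are compact, so $Y$ is locally compact. Along a convergent sequence in $Y$, each component $x^j$ converges with respect to $|\cdot|_*$.
\item The map $\iota:G_n\to Y$ is a topological embedding with dense image.
\item The formulas
\[
x^j\mapsto x^j+g^j,\qquad a_j\mapsto a_j+c(g^{j-1},x^{j-1})
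\]
define a continuous action $(g,y)\mapsto T_g(y)$ of $G_n$ on $Y$, and $|\alpha(T_gy)-\alpha(y)|\leq\|g\|_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x|m$ be the truncation of $x$ to its first $m$ coordinates. Since $|S_je_k|_*\leq1$, the triangle inequality shows that $\nu_j(x|m,y)$ increases with $m$. Its limit is $\nu_j(x,y)$. Each function $\nu_j(x|m,y)$ is a sum of nonnegative functions that are continuous in the product topology. Hence $\nu_j$ is lower semicontinuous in that topology. On $\{\alpha\leq R\}$ we have $\|x^j\|\leq R$ for $j<n$, $|x^n|\leq R$ and $0\leq a_j\leq R$. Closed balls of $\ell_1$ are compact in $\R^{\N}$, and $G_0$ is closed in $\R^{\N}$. So $\{\alpha\leq R\}$ is compact. On bounded subsets of $\ell_1$, coordinatewise convergence is equivalent to convergence in $|\cdot|_*$.

(2) The map $\iota$ is an embedding by the Kadec property. Call a real number \emph{simple} if it is a dyadic rational, and call a sequence \emph{simple} if it has finite support and dyadic entries. We claim the following.

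\smallskip
\emph{Let $x\in\ell_1$, let $y\in E_j$ be simple, and let $a>\nu_j(x,y)$ and $\delta>0$. Then there is a simple $\tilde x\in\ell_1$ with $S_j\tilde x=y$, $|\tilde x-x|_*<\delta$ and $\bigl|\|\tilde x\|-a\bigr|<\delta$. If $x\in G_1$, we can take $\tilde x\in G_1$.}
\smallskip

Choose a simple $u$ with $\|u-x\|<\delta/2$ and $\nu_j(u,y)<a$. If $x\in G_1$, take for $u$ a truncation of $x$. The difference $d=y-S_ju$ is simple. If $j<n$, add to $u$ one term $2^{-i}d_ie_{k_i}$ with $k_i\in J_i$ for each $i$ in the support of $d$. If $j=n$, add a single term $de_{k_1}$. In either case also add $b(e_k-e_{k'})$, where $k,k'\in J_1$ and $b\geq0$ is a dyadic number with $|\nu_j(u,y)+2b-a|<\delta$. Choose all the new indices distinct and outside the support of $u$. The resulting sequence satisfies $S_j\tilde x=y$ and $\|\tilde x\|=\nu_j(u,y)+2b$. If the new indices are large enough, then $|\tilde x-u|_*<\delta/2$ and $\tilde x-u\in G_1$. This proves the claim.

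Now take $(x^0,\dots,x^n;a_1,\dots,a_n)\in Y$ and $\delta>0$. Choose a simple $\tilde x^n$ with $|\tilde x^n-x^n|<\delta$. Given a simple $\tilde x^j$ with $|\tilde x^j-x^j|_*<\delta$, we have $\nu_j(x^{j-1},\tilde x^j)<a_j+\delta$. The claim gives a simple $\tilde x^{j-1}$ with
\[
S_j\tilde x^{j-1}=\tilde x^j,\qquad|\tilde x^{j-1}-x^{j-1}|_*<\delta,\qquad\bigl|\|\tilde x^{j-1}\|-a_j\bigr|<2\delta.
\]
After $n$ steps we obtain $g=\tilde x^0\in G_n$ with $g^j=\tilde x^j$ for all $j$. As $\delta\to0$, the endpoints $\iota(g)$ converge to the given point.

(3) By Lemma~\ref{lem:gamma}, the map $T_g$ preserves $a_j-\|x^{j-1}\|$. It also preserves $x^j-S_jx^{j-1}$. Hence it maps $Y$ into $Y$, and $T_g\circ T_{g'}=T_{g+g'}$. Joint continuity and the estimate follow from the same lemma.
\end{proof}

\subsection{The continuum}

Let $\eps=(\eps_k)_{k\in\N}$ be a sequence of positive numbers tending to $0$. Let $\Delta=\R\times[0,\infty)$ and $Y_k=\{k\}\times Y$. Define
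\[
p:\N\times Y\to\Delta,\qquad p(k,y)=(x^n,\eps_k\alpha(y)).
\]
Let $(\N\times Y)\cup\{*\}$ be the one-point compactification of $\N\times Y$. In its product with $\Delta$, consider the closed subset $X^\circ$ formed by the graph of $p$ and by $\{*\}\times\Delta$. We write
\[
X^\circ=\Delta\cup\bigcup_{k\in\N}Y_k,
\]
and extend $p$ by the identity on $\Delta$.

The space $X^\circ$ is locally compact, and $p:X^\circ\to\Delta$ is continuous and proper. By Lemma~\ref{lem:tower}(1), each $Y_k$ is clopen in $X^\circ$. A sequence of points $z_m\in Y_{k_m}$ converges to $d\in\Delta$ if and only if $k_m\to\infty$ and $p(z_m)\to d$. Finally, let
\[
X_\eps=X^\circ\cup\{\infty\}
\]
be the one-point compactification of $X^\circ$.

\begin{proposition}\label{prop:rigid}
The space $X_\eps$ is an arcwise connected continuum, and every homeomorphism of $X_\eps$ fixes $\infty$. The group $\HH(X_\eps)$ is totally disconnected, and $\dim\HH(X_\eps)\leq n+1$.
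\end{proposition}

\begin{proof}
{\bf Step 1. The point $\infty$.}
From each point of $Y_k$ there are two rays to $\infty$ that meet only at their origin. Along the first we increase $a_n$. Along the second we increase $a_n$ and $x^n$ at the same rate. Each point of $\Delta$ also has two such rays. Hence $X_\eps$ is an arcwise connected continuum, and no point of $X^\circ$ disconnects it. Since $X^\circ$ is disconnected, $\infty$ is the only cut point. So every homeomorphism of $X_\eps$ fixes $\infty$.

\smallskip\noindent
{\bf Step 2. The topology determines the tower.}
For $y,\tilde y\in X^\circ$ write $y\sim_0\tilde y$ if they lie in the same component of $X^\circ$. For $1\leq j\leq n$ define inductively:
\begin{itemize}
\item $y\succeq_j\tilde y$ if for every sequence $z_m\to y$ in $X^\circ$ there is a sequence $\tilde z_m\to\tilde y$ such that $\tilde z_m\sim_{j-1}z_m$ for all large $m$;
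\item $y\sim_j\tilde y$ if $y\succeq_j\tilde y$ and $\tilde y\succeq_jy$.
\end{itemize}
These relations are preserved by every homeomorphism of $X^\circ$. We denote the coordinates of $y$ by $x^j,a_j$ and those of $\tilde y$ by $\tilde x^j,\tilde a_j$. We claim that the following hold for $y\in Y_k$.
\begin{enumerate}
\item[(A$_j$)] $y\sim_j\tilde y$ if and only if $\tilde y\in Y_k$ and the two points have the same coordinates $x^0,\dots,x^j$ and $a_1,\dots,a_j$.
\item[(B$_j$)] $y\succeq_j\tilde y$ if and only if $y\sim_{j-1}\tilde y$ and $\tilde a_j\geq a_j+|\tilde x^j-x^j|_*$.
\end{enumerate}
The map $x^0:Y_k\to G_0$ is continuous, its fibers are convex, and $G_0$ is zero-dimensional. This gives (A$_0$). Clearly (A$_{j-1}$) and (B$_j$) imply (A$_j$). It remains to deduce (B$_j$) from (A$_{j-1}$).

Suppose that $y\succeq_j\tilde y$. By Lemma~\ref{lem:tower}(2), we can choose endpoints $z_m$ of $Y_k$ converging to $y$. Let $\tilde z_m\to\tilde y$ satisfy $\tilde z_m\sim_{j-1}z_m$. By (A$_{j-1}$) we get $y\sim_{j-1}\tilde y$. Since $z_m$ is an endpoint,
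\[
a_j(\tilde z_m)\geq\nu_j\bigl(x^{j-1}(z_m),x^j(\tilde z_m)\bigr)=a_j(z_m)+|x^j(\tilde z_m)-x^j(z_m)|_* .
\]
By Lemma~\ref{lem:tower}(1), we may pass to the limit and obtain the inequality in (B$_j$).

Conversely, suppose that $y\sim_{j-1}\tilde y$ and that this inequality holds. Let $z_m\to y$. We may assume that $z_m\in Y_k$. Define $\tilde z_m$ by taking $x^0,\dots,x^{j-1}$ and $a_1,\dots,a_{j-1}$ from $z_m$, taking $x^j,\dots,x^n$ and $a_{j+1},\dots,a_n$ from $\tilde y$, and setting
\[
a_j(\tilde z_m)=a_j(z_m)+|x^j(z_m)-x^j|_*+\tilde a_j-a_j .
\]
Then
\[
a_j(\tilde z_m)\geq a_j(z_m)+|x^j(z_m)-\tilde x^j|_*\geq\nu_j\bigl(x^{j-1}(z_m),\tilde x^j\bigr).
\]
The other inequalities defining $Y$ are inherited from $z_m$ or from $\tilde y$. Hence $\tilde z_m\in Y_k$, $\tilde z_m\sim_{j-1}z_m$ and $\tilde z_m\to\tilde y$. This proves (B$_j$).

On the half-plane we have instead
\begin{equation}\label{eq:plane}
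(s,b)\sim_j(s+r,b)\qquad\text{for all }(s,b)\in\Delta,\ r\in\R,\ 0\leq j\leq n.
\end{equation}
This is clear for $j=0$. Assume it for $j-1$, and let $z_m\to(s,b)$. If $z_m\in\Delta$, put $\tilde z_m=z_m+(r,0)$. If $z_m\in Y_{k_m}$, obtain $\tilde z_m$ by adding $r$ to $x^n$ and $|r|$ to $a_n$; this changes $p$ by $(r,\eps_{k_m}|r|)$. In both cases $\tilde z_m\sim_{j-1}z_m$, and $\tilde z_m\to(s+r,b)$. So $(s,b)\succeq_j(s+r,b)$, and \eqref{eq:plane} follows by symmetry.

\smallskip\noindent
{\bf Step 3. The topology determines the endpoints.}
Let $D=\N\times\iota(G_n)$. We show that a point $y\in X^\circ$ belongs to $D$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $y\sim_n\tilde y$ implies $\tilde y=y$, and
\item for $1\leq j\leq n$, $y\sim_{j-1}\tilde y$ implies $y\succeq_j\tilde y$.
\end{enumerate}
A point of $D$ satisfies (i) by (A$_n$). It satisfies (ii) by (B$_j$), because for an endpoint $\nu_j(x^{j-1},\tilde x^j)=a_j+|\tilde x^j-x^j|_*$.

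Conversely, suppose that $y$ satisfies (i) and (ii). By \eqref{eq:plane}, $y$ lies in some $Y_k$. Fix $j$ and $u\in E_j$. There is a point $\tilde y\sim_{j-1}y$ with $\tilde x^j=u$ and $\tilde a_j=\nu_j(x^{j-1},u)$: take the later vectors to be $0$ and the later numbers $\tilde a_i$ large. So (ii) and (B$_j$) give
\[
a_j+|u-x^j|_*\leq\|x^{j-1}\|+|u-S_jx^{j-1}|_* .
\]
We can let $u$ tend to $S_jx^{j-1}$ with respect to $|\cdot|_*$, using truncations if $j<n$. This yields $a_j+|S_jx^{j-1}-x^j|_*\leq\|x^{j-1}\|\leq a_j$. Hence $x^j=S_jx^{j-1}$ and $a_j=\|x^{j-1}\|$ for all $j$, that is, $y\in D$.

\smallskip\noindent
{\bf Step 4. Conclusion.}
By the preceding steps, $D$ is invariant under $\HH(X_\eps)$. It is dense in each $Y_k$. A point $(s,b)\in\Delta$ is the limit of the points of $Y_k$ with $x^n=s$, $a_n=\max\{|s|,b/\eps_k\}$ and all other coordinates $0$. So $D$ is dense in $X_\eps$. Since $D$ is homeomorphic to $\N\times G_n$, it is totally disconnected and $\dim D^{\N}\leq n$, by Proposition~\ref{prop:groups}. Now apply Corollary~\ref{cor:upper}.
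\end{proof}

\begin{theorem}\label{thm:homeo}
For every $n\geq1$ there is an arcwise connected continuum $X$ such that $\HH(X)$ is totally disconnected and $\dim\HH(X)=n+1$. For $n=1$, the continuum $X$ can be chosen in $\R^3$.
\end{theorem}

\begin{proof}
Let $Z=Z_{n+1}$ and $t=(t_1,\dots,t_{n+1})$ be as in Theorem~\ref{thm:test}. Put $f_k=t_k$ for $k\leq n$, and let $(f_k)_{k>n}$ be a sequence in $\cA_n(Z)$ decreasing to $t_{n+1}$. All the functions $f_k$ belong to $\cA_n(Z)$, and they are uniformly bounded.

By Theorem~\ref{thm:lifting} there are bounded continuous maps $\sigma_k:Z\to G_n$ with $S^n\sigma_k=2f_ke_1$. Since $\pi(x)=\sum_i2^{-i}(Sx)_i$ on $\ell_1$, we have $\pi(S^{n-1}\sigma_k)=f_k$. Thus $T_{\sigma_k(z)}$ adds $f_k(z)$ to the coordinate $x^n$. Choose $\eps_k>0$ with
\[
\eps_k\Bigl(1+\sup_{z\in Z}\|\sigma_k(z)\|_n\Bigr)\leq\frac1k,
\]
and let $X=X_\eps$. By Proposition~\ref{prop:rigid}, for the first assertion it suffices to prove that $\dim\HH(X)\geq n+1$.

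For $z\in Z$ define a bijection $h_z:X\to X$ by $h_z(\infty)=\infty$ and
\[
h_z(k,y)=(k,T_{\sigma_k(z)}y)\ \text{ on }Y_k,\qquad h_z(s,b)=(s+t_{n+1}(z),b)\ \text{ on }\Delta.
\]
We verify that $(z,w)\mapsto h_z(w)$ is continuous on $Z\times X$. On $Z\times Y_k$ this is Lemma~\ref{lem:tower}(3). The same lemma gives, for $w\in Y_k$,
\begin{equation}\label{eq:shift}
p(h_z(w))=p(w)+(f_k(z),\beta)\qquad\text{with }|\beta|\leq1/k.
\end{equation}
Suppose that $z_m\to z$ and $k_m\to\infty$. For each $k>n$ and all large $m$ we have $t_{n+1}(z_m)\leq f_{k_m}(z_m)\leq f_k(z_m)$. Hence $f_{k_m}(z_m)\to t_{n+1}(z)$. Together with \eqref{eq:shift}, this proves continuity at the points of $Z\times\Delta$. Continuity at $Z\times\{\infty\}$ holds because $p$ is proper and the maps $h_z$ change $p$ by a uniformly bounded amount.

As $X$ is compact, each $h_z$ is a homeomorphism, and $z\mapsto h_z$ is a continuous map $Z\to\HH(X)$. Let $w_k=(k,\iota(0))$ for $k\leq n$, and let $w_{n+1}=(0,0)\in\Delta$. For $h\in\HH(X)$, let $F_k(h)$ be the first coordinate of $p(h(w_k))$. Since every homeomorphism fixes $\infty$, this defines a continuous map $F:\HH(X)\to\R^{n+1}$. We have $F(h_z)=t(z)$. By Theorem~\ref{thm:test}(3), $\dim\HH(X)\geq n+1$.

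Finally, let $n=1$. Choose embeddings $\kappa_k$ of the zero-dimensional space $G_0$ into the intervals $(\frac1{k+1},\frac1k)$. Map $X^\circ$ into $I\times\Delta\subseteq\R^3$ by
\[
(k,y)\mapsto(\kappa_k(x^0),p(k,y)),\qquad d\mapsto(0,d)\quad\text{for }d\in\Delta.
\]
This map is continuous and proper. It is injective because $p(k,y)=(x^1,\eps_ka_1)$. Hence it extends to an embedding of $X$ into the sphere $\R^3\cup\{\infty\}$. The image is not the whole sphere, so $X$ embeds into $\R^3$.
\end{proof}

There are rigid continua \cite{dGW58}, the Menger curve has a one-dimensional homeomorphism group \cite{OT94,Dij05}, and the arc has an infinite-dimensional one. We obtain the following.

\begin{corollary}
Every value in $\{0,1,2,\dots,\infty\}$ is the dimension of the homeomorphism group of some continuum.
\end{corollary}

\begin{remark}
For $n\geq2$ the continuum in Theorem~\ref{thm:homeo} is infinite-dimensional. We do not know whether a finite-dimensional compact metric space can have a homeomorphism group of finite dimension greater than two. We also do not know whether every connected one-dimensional Polish group contains an arc.
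\end{remark}

\begin{thebibliography}{dGW58}

\bibitem[AO95]{AO95}
J.~M. Aarts and L.~G. Oversteegen, \emph{The homeomorphism group of the hairy arc}, Compositio Math. 96 (1995), 283--292.

\bibitem[AD05]{AD05}
M.~Abry and J.~J. Dijkstra, \emph{On topological Kadec norms}, Math. Ann. 332 (2005), 759--765.

\bibitem[AvM18]{AvM18}
A.~V. Arhangel'skii and J.~van Mill, \emph{Some aspects of dimension theory for topological groups}, Indag. Math. 29 (2018), 202--225.

\bibitem[BBV16]{BBV16}
I.~Banakh, T.~Banakh and M.~Vovk, \emph{An example of a non-Borel locally-connected finite-dimensional topological group}, arXiv:1604.00149.

\bibitem[Bre66]{Bre66}
B.~L. Brechner, \emph{On the dimensions of certain spaces of homeomorphisms}, Trans. Amer. Math. Soc. 121 (1966), 516--548.

\bibitem[BK01]{BK01}
B.~L. Brechner and K.~Kawamura, \emph{On the dimension of a homeomorphism group}, Proc. Amer. Math. Soc. 129 (2001), 617--620.

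\bibitem[\v CDV26]{CDV26}
J.~\v Cin\v c, U.~B. Darji and B.~Vejnar, \emph{Dynamics on fences}, arXiv:2604.07088.

\bibitem[Dij05]{Dij05}
J.~J. Dijkstra, \emph{On homeomorphism groups of Menger continua}, Trans. Amer. Math. Soc. 357 (2005), 2665--2679.

\bibitem[Eng95]{Eng95}
R.~Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo, 1995.

\bibitem[Erd40]{Erd40}
P.~Erd\H os, \emph{The dimension of the rational points in Hilbert space}, Ann. of Math. 41 (1940), 734--736.

\bibitem[FS06]{FS06}
I.~Farah and S.~Solecki, \emph{Borel subgroups of Polish groups}, Adv. Math. 199 (2006), 499--541.

\bibitem[GP57]{GP57}
A.~M. Gleason and R.~S. Palais, \emph{On a class of transformation groups}, Amer. J. Math. 79 (1957), 631--648.

\bibitem[dGW58]{dGW58}
J.~de Groot and R.~J. Wille, \emph{Rigid continua and topological group-pictures}, Arch. Math. 9 (1958), 441--446.

\bibitem[Hig01]{Hig01}
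M.~Higasikawa, \emph{Topological groups with several disconnectedness}, arXiv:math/0106105.

\bibitem[KOT96]{KOT96}
K.~Kawamura, L.~G. Oversteegen and E.~D. Tymchatyn, \emph{On homogeneous totally disconnected 1-dimensional spaces}, Fund. Math. 150 (1996), 97--112.

\bibitem[Kee71a]{Kee71a}
J.~Keesling, \emph{Locally compact full homeomorphism groups are zero-dimensional}, Proc. Amer. Math. Soc. 29 (1971), 390--396.

\bibitem[Kee71b]{Kee71b}
J.~Keesling, \emph{Using flows to construct Hilbert space factors of function spaces}, Trans. Amer. Math. Soc. 161 (1971), 1--24.

\bibitem[Kul90]{Kul90}
J.~Kulesza, \emph{The dimension of products of complete separable metric spaces}, Fund. Math. 135 (1990), 49--54.

\bibitem[Maz27]{Maz27}
S.~Mazurkiewicz, \emph{Sur les probl\`emes $\kappa$ et $\lambda$ de Urysohn}, Fund. Math. 10 (1927), 311--319.

\bibitem[vM87]{vM87}
J.~van Mill, \emph{$n$-dimensional totally disconnected topological groups}, Math. Japon. 32 (1987), 267--273.

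\bibitem[OT94]{OT94}
L.~G. Oversteegen and E.~D. Tymchatyn, \emph{On the dimension of certain totally disconnected spaces}, Proc. Amer. Math. Soc. 122 (1994), 885--891.

\bibitem[RSW79]{RSW79}
L.~R. Rubin, R.~M. Schori and J.~J. Walsh, \emph{New dimension-theory techniques for constructing infinite-dimensional examples}, General Topology Appl. 10 (1979), 93--102.

\bibitem[Ste86]{Ste86}
T.~C. Stevens, \emph{Connectedness of complete metric groups}, Colloq. Math. 50 (1986), 233--240.

\end{thebibliography}

\end{document}
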